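\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remarkth}[theorem]{Remark}
\newenvironment{remark}{\begin{remarkth}\upshape}{\hfill$\diamond$\end{remarkth}}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\M{\mathcal{M}}
\def\C{\mathcal{C}}
\def\W{\mathcal{W}}
\def\J{\mathcal{J}}
\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\fB{\mathfrak{B}}
\def\bA{\bar{\mathcal{A}}}
\def\Orb{\mathcal{O}}
\def\ii{{\bf i}}
\def\red{{\mathrm{red}}}
\def\JK{\langle \mathcal{J},\mathcal{K}_{\mathcal{W}}\rangle}

\title{Almost symplectic leaves of nonholonomic systems\\ by reduction in one stage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we give a short, self-contained proof of a theorem of Balseiro
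and Fernandez on nonholonomic systems satisfying the {\it vertical-symmetry}
condition. The theorem says that if the 2-form $\JK$ is basic, possibly after a
gauge transformation, then the reduced bracket is twisted Poisson and its leaves
are Marsden--Weinstein type quotients, modelled on coadjoint bundles. We split
the Liouville form of the constraint manifold into three terms and discard the
last. This yields a 2-form for which invariant functions satisfy Hamilton's
equation {\it without constraints}, and all the conclusions follow from that
equation. No reduction theorem or Jacobiator formula is used, and the subgroup
of vertical symmetries need not be closed. Two examples are included.
\end{abstract}

\tableofcontents

\section{Introduction}

The motion of a mechanical system whose velocities are confined to a
non-integrable distribution $D\subset TQ$ is governed by an almost Poisson
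bracket on a submanifold $\M$ of $T^*Q$ \cite{BS,SM}. This {\em nonholonomic
bracket} violates the Jacobi identity and has no leaves. Its reduction by a
symmetry group $G$ can behave much better. It is sometimes {\em twisted Poisson}
\cite{SW}, and then $\M/G$ is foliated by almost symplectic manifolds, on which
one may look for a {\em Hamiltonization}, see e.g.\ \cite{BGN,EKMR}.

Balseiro and Fernandez \cite[Theorems 3.12 and 4.5]{BF} identified these leaves
when $D$ is a principal connection for a normal subgroup $G_\W$ of $G$. They
assume that a certain 2-form $\JK$, possibly corrected by a gauge 2-form $B$,
descends to $\M/G$. They conclude that the reduced bracket is twisted Poisson,
that its leaves are the components of the almost symplectic quotients of
$T^*(Q/G_\W)$ by $G/G_\W$, and that these quotients are coadjoint bundles over
$T^*(Q/G)$ with an explicit 2-form. Their proof assembles five results: the
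Jacobiator formula of \cite{Ba}, the compression of Chaplygin systems
\cite{Ko,KRE}, the reduction of brackets by stages, the description of the
leaves of a Poisson quotient by symplectic reduction \cite{MW}, and the
cotangent bundle reduction theorem \cite{MP,MMOPR}.

This paper gives a proof that needs none of the five. Its main ingredient is
a splitting of the Liouville form of $\M$,
\[
\Theta_\M \;=\; p^*\Theta_{Q/G}+\langle j,\tau^*a\rangle+\langle \J,\tau^*A\rangle ,
\]
where $A$ is the constraint 1-form and $a$ is a connection for the remaining
symmetries. From the first two terms we build a 2-form $\omega$ on $\M$. The
nonholonomic vector field of an invariant function $F$ satisfies
$\ii_X\omega=dF$ on all tangent vectors, and not only on those allowed by the
constraints. Moreover $\omega$ is exact up to a basic form, has $j$ as a momentum
map, and is written from the outset in the variables of the coadjoint bundle.
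These three properties give the three conclusions, by linear algebra and Cartan
calculus alone.

The ingredients have precedents. Splitting a covector by a connection goes back
to Sternberg and Weinstein \cite{St,We}. The 1-form that we keep occurs in the
proof of the compression formula by Hochgerner and Garc\'ia-Naranjo \cite{HGN}.
It is also the pull back of the Liouville form by Balseiro's isomorphism from
$\M$ to the annihilator of a vertical complement. Her paper \cite{Ba} is the
closest to ours: it reduces that presymplectic annihilator, identifies the result
with an auxiliary Poisson structure on $\M/G$, and reaches the nonholonomic
bracket by a gauge transformation. Our computation of the tangent space to a
momentum level is the usual one from \cite{MW}. What we add is the observation
that a single 2-form on $\M$ does all the work, so that no intermediate quotient
or auxiliary bracket is required. The later papers \cite{BGTZ,BM} proceed,
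respectively, in two stages and through almost Dirac structures. They assume a
full set of invariant gauge momenta, whose generators may be non-constant, and
obtain leaves diffeomorphic to $T^*(Q/G)$. We do not treat that setting.

Section~\ref{S:Setup} fixes the definitions. In Section~\ref{S:OneStep} we
prove the splitting and describe the leaves directly in terms of $\M$
(Theorem~\ref{T:Leaves}), with or without a gauge transformation. A change of
notation then gives the theorem of Balseiro and Fernandez (Theorem~\ref{T:BF}).
Section~\ref{S:Examples} discusses the Chaplygin ball and a system for which
$G_\W$ is not closed.

\section{Nonholonomic systems and the reduced bracket}\label{S:Setup}

\subsection{Nonholonomic systems}\label{Ss:NH}

Let $\kappa$ be the kinetic energy metric on $Q$ and $D\subset TQ$ the constraint
subbundle. Put $\M=\kappa^\flat(D)\subset T^*Q$, with projection $\tau:\M\to Q$.
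Since $\kappa$ is positive definite, restriction of covectors is an isomorphism
$\M_q\to D_q^*$. We write
\[
\Theta_\M(v)=\langle m,T\tau(v)\rangle\quad (v\in T_m\M),\qquad
\Omega_\M=-d\Theta_\M,\qquad \C=(T\tau)^{-1}(D).
\]
On a cotangent bundle $T^*N$ the canonical forms are likewise $\Theta_N$ and
$\Omega_N=-d\Theta_N$.

Let $B$ be a 2-form on $\M$ such that $(\Omega_\M-B)|_\C$ is non-degenerate. For
$F\in C^\infty(\M)$ define $X_F\in\Gamma(\C)$ and a bracket by
\begin{equation}\label{Eq:XF}
\ii_{X_F}(\Omega_\M-B)|_\C=dF|_\C,\qquad \{\cdot,F\}_B=X_F .
\end{equation}
The choice $B=0$ gives the {\it nonholonomic bracket}, and the other choices give
its {\it gauge transformations} \cite{BGN,SW}. Non-degeneracy is automatic if $B$
is zero \cite{BS} or semi-basic over $Q$. Indeed, $\textup{Ker}\,T\tau\simeq D^*$
is then isotropic, and its pairing with $\C/\textup{Ker}\,T\tau\simeq D$ is
evaluation, up to sign.

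\medskip
\noindent{\bf Twisted Poisson brackets and leaves.} \ An almost Poisson bracket,
with Hamiltonian vector fields $X_f=\{\cdot,f\}$, is {\it twisted Poisson} with
respect to a closed 3-form $\phi$ if
\[
\{f_1,\{f_2,f_3\}\}+\textup{cyclic}=\phi(X_{f_1},X_{f_2},X_{f_3}).
\]
The values at a point of all the $X_f$ form the {\it characteristic space} there.
It carries the non-degenerate 2-form $(X_f,X_g)\mapsto\{f,g\}=df(X_g)$.

Suppose the manifold is partitioned into connected, injectively immersed
submanifolds whose tangent spaces are the characteristic spaces. These pieces,
with the 2-forms just described, are the {\it almost symplectic leaves}. They are
determined by the bracket. By uniqueness for ODEs, an integral curve of $X_f$
spends an open set of times in each piece, so it stays in one piece. Conversely,
the $X_f$ span the tangent spaces of a piece, so any two of its points are joined
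by finitely many such curves.

\subsection{Reduction by symmetries}

Let a Lie group $G$ act freely and properly on $Q$, preserving $\kappa$ and $D$,
and let $B$ be invariant under the lifted action on $\M$. Denote the orbit
projections by $\pi:Q\to N:=Q/G$ and $\rho:\M\to\M/G$. The {\it reduced bracket}
is defined by $\rho^*\{f,g\}^B_\red=\{\rho^*f,\rho^*g\}_B$. Thus $X_{\rho^*f}$ is
$\rho$-related to the reduced Hamiltonian vector field $X_f$.

\medskip
\noindent{\bf The vertical-symmetry condition.} \ As in \cite{Ba,BF}, we assume
that $TQ=D\oplus W$, where $W$ is $G$-invariant and
\[
W_q=\{\eta_Q(q)\ :\ \eta\in\g_\W\}
\]
for a Lie subalgebra $\g_\W\subset\g$. Since $W$ is invariant and the action is
free, $\g_\W$ is $\textup{Ad}_G$-invariant. Hence $G$ acts on $\h:=\g/\g_\W$ and
on $\h^*$. We write $[\xi]\in\h$ for the class of $\xi\in\g$, and $G_\mu$ for the
stabilizer of $\mu\in\h^*$. The generators $\eta_\M$ with $\eta\in\g_\W$ span a
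distribution $\W$, and $T\M=\C\oplus\W$.

\medskip
\noindent{\bf The 2-form $\JK$.} \ Let $A$ be the $\g_\W$-valued 1-form on $Q$
with $A|_D=0$ and $A(\eta_Q)=\eta$ for $\eta\in\g_\W$. Let $\J:\M\to\g^*$ be given
by $\langle\J(m),\xi\rangle=\langle m,\xi_Q\rangle$. Then $\JK$ is the invariant
2-form on $\M$ that equals $\langle\J,\tau^*dA\rangle$ on $\C$ and is annihilated
by $\W$.

\section{Reduction in one step}\label{S:OneStep}

Throughout this section we assume that $\JK+B$ is basic, that is,
\begin{equation}\label{Eq:Basic}
\JK+B=\rho^*\fB\qquad\mbox{for a 2-form $\fB$ on $\M/G$.}
\end{equation}

\subsection{Splitting of the Liouville form}

Fix an equivariant $\h$-valued 1-form $a$ on $Q$ with $a(\xi_Q)=[\xi]$ for all
$\xi\in\g$. One is obtained by composing any principal connection on $Q\to N$
with the projection $\g\to\h$.

\begin{lemma}\label{L:Split}
Each $m\in\M_q$ has a unique expression
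\begin{equation}\label{Eq:Split}
m=\pi^*p(m)+\langle j(m),a\rangle+\langle\J(m),A\rangle,
\qquad p(m)\in T^*_{\pi(q)}N,\quad j(m)\in\h^*.
\end{equation}
The map $(p,\tau,j):\M\to(T^*N\times_NQ)\times\h^*$ is an equivariant
diffeomorphism, where $G$ acts trivially on $T^*N$.
\end{lemma}

\begin{proof}
The map $(T\pi,a):T_qQ\to T_{\pi(q)}N\oplus\h$ is onto with kernel $W_q$, so it
restricts to an isomorphism on $D_q$. Dualizing gives
$\M_q\simeq D_q^*\simeq T^*_{\pi(q)}N\oplus\h^*$, smoothly and equivariantly in
$q$. This defines the only pair $(p(m),j(m))$ for which \eqref{Eq:Split} holds on
$D_q$. On $W_q$ the first two terms vanish, and \eqref{Eq:Split} holds by the
definitions of $\J$ and $A$.
\end{proof}

Define the invariant forms
\begin{equation}\label{Eq:omega}
\theta:=p^*\Theta_N+\langle j,\tau^*a\rangle,\qquad
\omega:=-d\theta-\rho^*\fB .
\end{equation}
Then \eqref{Eq:Split} says that $\Theta_\M=\theta+\langle\J,\tau^*A\rangle$.

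\begin{lemma}\label{L:Ham}
The 2-form $\omega$ has the following properties.
\begin{enumerate}
\item[$(i)$] $\ii_{\xi_\M}\omega=d\langle j,[\xi]\rangle$ for all $\xi\in\g$. In
particular, $\W$ annihilates $\omega$.
\item[$(ii)$] For $f\in C^\infty(\M/G)$ and $v\in T_m\M$,
\[
\ii_v\omega=d(\rho^*f)_m\qquad\mbox{if and only if}\qquad
v\in X_{\rho^*f}(m)+\W_m .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ Since $\theta$ is invariant, Cartan's formula gives
$-\ii_{\xi_\M}d\theta=d(\theta(\xi_\M))=d\langle j,[\xi]\rangle$, while
$\ii_{\xi_\M}\rho^*\fB=0$. For $\xi\in\g_\W$ we have $[\xi]=0$.

$(ii)$ Differentiate $\Theta_\M=\theta+\langle\J,\tau^*A\rangle$ and restrict to
$\C$, where $\tau^*A$ vanishes. This gives $\Omega_\M|_\C=(-d\theta-\JK)|_\C$, so
$\omega|_\C=(\Omega_\M-B)|_\C$ by \eqref{Eq:Basic}. Now both $\omega$ and
$d(\rho^*f)$ are annihilated by $\W$, and $T\M=\C\oplus\W$. Hence
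$\ii_v\omega=d(\rho^*f)_m$ is precisely equation \eqref{Eq:XF} for the
$\C$-component of $v$.
\end{proof}

\subsection{Almost symplectic leaves of the reduced bracket}

For $\mu\in\h^*$, Lemma~\ref{L:Split} shows that $j^{-1}(\mu)$ is a submanifold
identified with $T^*N\times_NQ$. Therefore
\begin{equation}\label{Eq:Pmu}
P_\mu:=j^{-1}(\mu)/G_\mu\;\simeq\;T^*N\times_N(Q/G_\mu).
\end{equation}

\begin{theorem}\label{T:Leaves}
If \eqref{Eq:Basic} holds, then
\begin{enumerate}
\item[$(i)$] The bracket $\{\cdot,\cdot\}^B_\red$ is twisted Poisson with respect
to $-d\fB$.
\item[$(ii)$] Its almost symplectic leaves are the connected components of the
manifolds $P_\mu$. The 2-form of the leaves pulls back to $j^{-1}(\mu)$ as
\begin{equation}\label{Eq:LeafForm}
\omega|_{j^{-1}(\mu)}
=\big(p^*\Omega_N-\tau^*d\langle\mu,a\rangle-\rho^*\fB\big)\big|_{j^{-1}(\mu)} .
\end{equation}
\end{enumerate}
\end{theorem}

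\begin{proof}
$(i)$ Let $F_k=\rho^*f_k$ and $X_k=X_{F_k}$ for $k=1,2,3$. By
Lemma~\ref{L:Ham}$(ii)$, $\ii_{X_k}\omega=dF_k$ on all of $T\M$. Therefore
\begin{align*}
X_1\big(\omega(X_2,X_3)\big)&=-\{F_1,\{F_2,F_3\}_B\}_B,\\
-\omega([X_1,X_2],X_3)=[X_1,X_2](F_3)
&=\{F_1,\{F_2,F_3\}_B\}_B+\{F_2,\{F_3,F_1\}_B\}_B .
\end{align*}
Adding these and summing cyclically gives
$d\omega(X_1,X_2,X_3)=\{F_1,\{F_2,F_3\}_B\}_B+\textup{cyclic}$. Since
$d\omega=-\rho^*d\fB$, this is the claim.

$(ii)$ By equivariance of $j$, an element of $G$ that maps a point of
$j^{-1}(\mu)$ into $j^{-1}(\mu)$ lies in $G_\mu$, and a generator $\xi_\M(m)$
tangent to $j^{-1}(\mu)$ is tangent to the $G_\mu$-orbit. So $\rho$ induces an
injective immersion $P_\mu\to\M/G$, with image $j^{-1}(G\cdot\mu)/G$. Taking one
$\mu$ from each orbit in $\h^*$, these images partition $\M/G$.

Let $m\in j^{-1}(\mu)$ and $v\in T_m\M$. By Lemma~\ref{L:Ham}$(i)$, $Tj(v)=0$ if
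and only if $\ii_v\omega$ vanishes on the tangent space to the $G$-orbit, that
is, if and only if $\ii_v\omega=d(\rho^*f)_m$ for some $f$. By
Lemma~\ref{L:Ham}$(ii)$ we obtain
\begin{equation}\label{Eq:Tangent}
T_m\big(j^{-1}(\mu)\big)=\{X_{\rho^*f}(m)\ :\ f\in C^\infty(\M/G)\}+\W_m .
\end{equation}
Applying $T\rho$, we see that the tangent spaces of $P_\mu$ are the characteristic
spaces. Hence the components of the $P_\mu$ are the leaves. Finally, for
$w,w'\in\W_m$,
\[
\omega\big(X_{\rho^*f}(m)+w,\;X_{\rho^*g}(m)+w'\big)=\{f,g\}^B_\red(\rho(m)).
\]
By \eqref{Eq:Tangent}, this says that the 2-form of the leaves pulls back to
$\omega|_{j^{-1}(\mu)}$. Setting $j=\mu$ in \eqref{Eq:omega} gives
\eqref{Eq:LeafForm}.
\end{proof}

\begin{remark}
Evaluating \eqref{Eq:Split} on the $D$-component of $\xi_Q$ shows that
$\langle j(m),[\xi]\rangle$ is the value of $m$ on that component. So $j$ does not
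depend on $a$, and it is the nonholonomic momentum map of \cite{BKMM}. By
\eqref{Eq:Tangent} it is conserved by every $X_{\rho^*f}$. The condition
$\ii_{X_{\mathrm{nh}}}B=0$ of \cite{BF}, where $X_{\mathrm{nh}}$ is the
nonholonomic vector field, ensures that $\{\cdot,\cdot\}_B$ still generates the
motion. It plays no role in the description of the leaves.
\end{remark}

\subsection{The leaves as quotients of the compressed system}

It remains to restate Theorem~\ref{T:Leaves} in the notation of \cite{BF}. That
notation presupposes that the connected normal subgroup $G_\W$ with Lie algebra
$\g_\W$ is closed, which we now assume. Put $H=G/G_\W$ and $\bar Q=Q/G_\W$, with
projections $\pi_\W:Q\to\bar Q$ and $\bar\pi:\bar Q\to\bar Q/H=N$. Since $T\pi_\W$
is an isomorphism on each $D_q$, the rule
\[
\langle\rho_\W(m),T\pi_\W(u)\rangle=\langle m,u\rangle,\qquad m\in\M_q,\ u\in D_q,
\]
defines an equivariant surjective submersion $\rho_\W:\M\to T^*\bar Q$ whose fibers
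are the $G_\W$-orbits. This is the usual identification
$\M/G_\W\simeq T^*\bar Q$. It gives $\rho=\rho_H\circ\rho_\W$, with
$\rho_H:T^*\bar Q\to T^*\bar Q/H=\M/G$.

Write $\JK=\rho_\W^*\overline{\JK}$ and $B=\rho_\W^*\bar B$. Since $\rho_\W^*$ is
injective, \eqref{Eq:Basic} is equivalent to the hypothesis
$\overline{\JK}+\bar B=\rho_H^*\fB$ of \cite{BF}. Let $\bar J:T^*\bar Q\to\h^*$ be
the canonical momentum map. Denote by $\iota_\mu$ the inclusion of
$\bar J^{-1}(\mu)$, by $\pi_\mu$ its projection to $\bar J^{-1}(\mu)/H_\mu$, and by
$\fB_\mu$ the pull back of $\fB$ to this quotient.

\medskip
\noindent{\bf The coadjoint bundle.} \ Let $\bA$ be a principal connection on
$\bar Q\to N$ and $\Orb_\mu$ the coadjoint orbit of $\mu$. The coadjoint bundle is
$\tilde\Orb_\mu=(\bar Q\times\Orb_\mu)/H\simeq\bar Q/H_\mu$. It carries the 2-form
$\beta_\mu$ whose pull back under $\bar q\mapsto[\bar q,\mu]$ is
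$d\langle\mu,\bA\rangle$; the latter is $H_\mu$-basic by Cartan's formula. In
\cite{BF,MMOPR}, $\beta_\mu$ is defined by requiring that its pull back to
$\bar Q\times\Orb_\mu$ be $d\langle\nu,\bA\rangle$ plus the orbit form, where $\nu$
is the point of $\Orb_\mu$. Restricting to $\nu=\mu$ shows that this is the same
2-form.

\begin{theorem}[Balseiro--Fernandez \cite{BF}]\label{T:BF}
If $\overline{\JK}+\bar B=\rho_H^*\fB$, then
\begin{enumerate}
\item[$(i)$] The bracket $\{\cdot,\cdot\}^B_\red$ on $\M/G$ is twisted Poisson.
\item[$(ii)$] For each $\mu\in\h^*$ there is a unique almost symplectic form
$\bar\omega_\mu$ on $\bar J^{-1}(\mu)/H_\mu$ with
\[
\pi_\mu^*\bar\omega_\mu=\iota_\mu^*\big(\Omega_{\bar Q}-\overline{\JK}-\bar B\big).
\]
The connected components of the manifolds
$(\bar J^{-1}(\mu)/H_\mu,\bar\omega_\mu)$ are the almost symplectic leaves of
$\{\cdot,\cdot\}^B_\red$.
\item[$(iii)$] The map
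$\Upsilon:T^*N\times_N\tilde\Orb_\mu\to\bar J^{-1}(\mu)/H_\mu$ given by
$(p,[\bar q,\mu])\mapsto[\bar\pi^*p+\langle\mu,\bA_{\bar q}\rangle]$ is a
diffeomorphism, and
\[
\Upsilon^*\bar\omega_\mu=\Omega_N-\beta_\mu-\Upsilon^*\fB_\mu .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Item $(i)$ is Theorem~\ref{T:Leaves}$(i)$. For the rest, choose $a=\pi_\W^*\bA$.
Restricting \eqref{Eq:Split} to $D_q$ gives
\begin{equation}\label{Eq:Dictionary}
\rho_\W(m)=\bar\pi^*p(m)+\langle j(m),\bA\rangle .
\end{equation}
Hence $\bar J\circ\rho_\W=j$ and $\rho_\W^*\Theta_{\bar Q}=\theta$, so that
$\rho_\W^*(\Omega_{\bar Q}-\rho_H^*\fB)=\omega$.

The group $G$ acts on $\h^*$ through the coadjoint action of $H$. Thus
$H_\mu=G_\mu/G_\W$ and $Q/G_\mu=\tilde\Orb_\mu$, and $\rho_\W$ induces a
diffeomorphism $P_\mu\to\bar J^{-1}(\mu)/H_\mu$. By \eqref{Eq:Pmu} and
\eqref{Eq:Dictionary}, this diffeomorphism is $\Upsilon$. Use it to transport the
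2-form of the leaves to a form $\bar\omega_\mu$. The identities in $(ii)$ and
$(iii)$ may be checked after pulling back by the surjective submersions from
$j^{-1}(\mu)$. There their right-hand sides become the two sides of
\eqref{Eq:LeafForm}, so both hold by Theorem~\ref{T:Leaves}$(ii)$. Uniqueness
follows because $\pi_\mu^*$ is injective.
\end{proof}

The case $B=0$ is \cite[Theorem 3.12]{BF}, and the general case is
\cite[Theorem 4.5]{BF}. By $(ii)$, the form $\bar\omega_\mu+\fB_\mu$ pulls back to
$\iota_\mu^*\Omega_{\bar Q}$, which is the defining property of the
Marsden--Weinstein form $\Omega_\mu$. So $\bar\omega_\mu=\Omega_\mu-\fB_\mu$, as
stated there.

\section{Examples}\label{S:Examples}

\subsection{The Chaplygin ball}

We recover the leaves found in \cite{BF,HGN}. Take a balanced ball of mass $M$ and
radius $r$ rolling on a plane, so that $Q=SO(3)\times\R^2$, $G=SE(2)$,
$\g_\W=\R^2$ and $N=\mathbb{S}^2$. Let $\lambda_1,\lambda_2,\lambda_3$ be the
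right-invariant coframe of $SO(3)$, with $d\lambda_1=\lambda_2\wedge\lambda_3$ and
cyclically. Let $u_1,u_2,u_3$ be the components of the spatial angular velocity,
regarded as functions on $\M$. Then $A=(dx-r\lambda_2,\;dy+r\lambda_1)$ and
$\J|_{\g_\W}=Mr(u_2,-u_1)$, so
\[
\JK=-Mr^2(u_1\,d\lambda_1+u_2\,d\lambda_2).
\]
The gauge 2-form $B=Mr^2\sum_iu_i\,d\lambda_i$ is invariant and semi-basic over
$Q$. It gives $\JK+B=Mr^2u_3\,d\lambda_3$. This is basic, because $u_3$ is
invariant and $d\lambda_3$ is the pull back of an area form $\sigma$ on
$\mathbb{S}^2$. Taking $a=\lambda_3$ in Theorem~\ref{T:Leaves}, the leaves are
\[
\big(T^*\mathbb{S}^2,\ \Omega_{\mathbb{S}^2}-(\mu+Mr^2u_3)\,\sigma\big),
\qquad\mu\in\R .
\]

\subsection{A system that cannot be compressed}

Let $G=\mathbb{T}^2$ act by translations on the second factor of
$Q=\R\times\mathbb{T}^2$, with coordinates $(x,y,z)$. For an irrational number $c$,
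set
\[
a=dz-c\,dy,\qquad A=dy-x\,a,\qquad D=\textup{Ker}\,A,\qquad \kappa=dx^2+a^2+A^2 .
\]
The distribution $D$ is non-integrable, since $A\wedge dA=dx\wedge dy\wedge dz$.
A generator $\eta_Q$ can be transverse to $D$ for all $x$ only if $a(\eta_Q)=0$.
So $\g_\W=\R\,(1,c)$ is the only possible choice. The subgroup $G_\W$ is dense in
$G$, and $Q/G_\W$ is not a manifold. Nevertheless $W$ is orthogonal to $D$, so
$\JK=0$ and Theorem~\ref{T:Leaves} applies with $B=0$. The reduced bracket is
Poisson, and its leaves are the copies $T^*\R\times\{\mu\}$ of the canonical
symplectic plane.

\end{document}
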